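\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\HS}[1]{\left\| #1 \right\|_{\mathrm{HS}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tP}{\widetilde P}
\newcommand{\bP}{\overline P}
\newcommand{\veps}{\varepsilon}

\title{Spectral gap of permuted bistochastic matrices by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a uniform permutation matrix and $Q$ a sparse bistochastic matrix of size $n$. Bordenave, Qiu and Zhang showed by the high trace method that, if $Q$ has few large entries, the second eigenvalue of $MQ$ is at most about the normalized Hilbert--Schmidt norm of $Q$. We give a short proof, with an improved error term. Resampling a small part of the permutation expresses a power of $MQ$ as an average of matrices that are linear in a fresh permutation. The matrix Bernstein inequality then bounds this power in terms of powers of half the length.
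\end{abstract}

\section{Introduction}

\subsection{Model and main result}

Let $Q$ be a bistochastic matrix indexed by $[n]=\{1,\dots,n\}$. Let $\sigma$ be uniform in the symmetric group $\mathbb S_n$, and let $M$ be its matrix. We are interested in
$$
P=MQ,\qquad P_{xy}=Q_{\sigma(x)y},
$$
whose eigenvalues are labeled so that $1=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_n|$.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\HS{A}^2=\frac1n\sum_{x,y}A_{xy}^2$. Fix $0<\delta\le1$. The two parameters of the model are
$$
d=\max_x\big|\{x':(Q^\intercal Q)_{xx'}>0\}\big|,\qquad
\rho=\HS{Q}\ \vee\ \min_{|\mathcal E|<n^{1-\delta}}\ \max_{x\notin\mathcal E,\,y}Q_{yx},
$$
where $\mathcal E$ runs over subsets of $[n]$. As in \cite{BQZ}, we assume $d\ge2$, which only rules out permutation matrices.

\begin{theorem}\label{th:main}
For any $0<c_0<\delta\le1$ there is $c_1>0$, depending only on $\delta$ and $c_0$, such that for all $n$ and $Q$,
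$$
\dP\big(|\lambda_2|\ge e^{\eta}\rho\big)\le n^{-c_0},
\qquad\text{where}\qquad
\eta=c_1\,\frac{\log d}{\log n}\,\big(\log d+(\log\log n)^2\big).
$$
\end{theorem}

This gives the main theorem of Bordenave, Qiu and Zhang \cite[Theorem 1]{BQZ}.

\begin{corollary}\label{cor:BQZ}
For any $0<c_0<\delta\le1$ and $T>0$ there is $c_1>0$, depending only on $\delta,c_0,T$, such that whenever $\log d\le T\sqrt{\log n}$,
\begin{equation}\label{eq:BQZ}
\dP\big(|\lambda_2|\ge(1+\veps)\rho\big)\le n^{-c_0},
\qquad\text{where}\qquad \veps=c_1\frac{\log d}{\sqrt{\log n}}.
\end{equation}
\end{corollary}

The condition on $d$ says that $\veps$ is bounded. It is not written in \cite[Theorem 1]{BQZ}, but it is needed in the proof given there. That proof rests on a norm estimate with failure probability $d^{\ell+50\sqrt{\log n}}n^{-c_0}$, which exceeds $1$ once $\log d\ge\sqrt{\log n}/50$. Moreover, \emph{without a condition on $d$, the bound \eqref{eq:BQZ} is false}: Subsection \ref{subsec:ex} gives a counterexample with $d=n-\sqrt n$. Thus Corollary \ref{cor:BQZ} covers the whole range established in \cite{BQZ}, and Theorem \ref{th:main} improves the error term when $\log d=o(\sqrt{\log n})$. For $\log d\gg\sqrt{\log n}$, Theorem \ref{th:main} still holds but is weaker than \eqref{eq:BQZ}. We do not determine the largest range in which \eqref{eq:BQZ} is true.

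The proof in \cite{BQZ}, like that of Coste \cite{Coste} for the directed configuration model, uses the high trace method on tangle-free paths \cite{Friedman,BLM,Bordenave}. Simpler methods exist for related statements. Coste, Lambert and Zhu \cite{CLZ} treat sums of independent permutation matrices through the characteristic polynomial, with a failure probability $o(1)$. Mohanty and Rajaraman \cite{MR} use Jensen's formula to get bounds up to constant factors, with constant probability. The polynomial method of \cite{CGTV} applies to polynomials in independent permutation matrices. To our knowledge, none of these has been made to give \eqref{eq:BQZ} for a general $Q$.

\subsection{Random walks on random digraphs}

The applications in \cite{BQZ} can be run with Theorem \ref{th:main} as input. Here is one of them, for the simple random walk on a uniform $r$-regular digraph.

\begin{corollary}\label{cor:reg}
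Let $2\le r\le n$, and let $P$ be uniform among the bistochastic matrices with entries in $\{0,1/r\}$. For any $0<c_0<1$, the conclusion of Theorem \ref{th:main} holds with $\rho=1/\sqrt r$ and $d=r^2$.
\end{corollary}

For fixed $r$, the relative error is $O((\log\log n)^2/\log n)$. For the directed configuration model, Bordenave and Zhu \cite{BZ} have recently proved a lower bound on $|\lambda_2|$ of comparable precision.

\subsection{Strategy of proof of Theorem \ref{th:main}}

Let $\IND$ be the all-ones vector and $J=\IND\IND^\intercal/n$. As in \cite{BQZ}, we start from $|\lambda_2|^\ell\le\|P^\ell-J\|$.

\begin{theorem}\label{th:norm}
There is $C$, depending only on $\delta$, with the following property. If $0<\alpha\le1/C$, $n\ge n_0(\alpha,\delta)$ and $\ell\ge1$ is an integer with $d^\ell\le n^\alpha$, then
$$
\dP\Big(\|P^\ell-J\|>d^{C}e^{C(\log\log n)^2}\rho^\ell\Big)\le n^{-\delta+C\alpha}.
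$$
\end{theorem}

The idea is the following. Choose a random set $S$ of density about $1/\ell$, and shuffle the rows of $P$ indexed by $S$. This gives a matrix $\tP$ with the same law as $P$. Let $\bP$ be obtained by averaging these rows instead. For $k=i+j\le\ell$, consider
$$
W=\tP^{\,i}\,(P-\bP)\,\tP^{\,j-1}.
$$
Given $P$, the mean of $W$ is close to a multiple of $P^k-J$, with a factor of order $1/\ell$. Indeed, this is the probability that a path meets $S$ at one prescribed step and at no other. Given $S$ and $\tP$, on the other hand, $W$ is a centered linear function of a uniform permutation of $S$. The matrix Bernstein inequality bounds its norm by $\|\tP^i-J\|\HS{\tP^j}$ and similar terms, up to a power of $\log n$. The Hilbert--Schmidt norm is a local quantity, of order $\rho^j$. Taking $i,j\approx k/2$, we find that $\|P^k-J\|/\rho^k$ grows by at most a power of $\log n$ when $k$ doubles, and only $\log_2\ell$ doublings are needed.

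No trace is expanded, no paths are encoded, and no moments of centered permutation entries are computed. The only external input is the Bernstein inequality of \cite{MJCFT}, recalled in Proposition \ref{prop:bern}. Section \ref{sec:local} contains the local estimates, Section \ref{sec:res} the two facts about $W$, and Section \ref{sec:end} the induction.

Several ingredients are borrowed. Lemma \ref{le:cycles} is a version of the tangle-freeness lemmas of \cite{Bordenave,BQZ}. Generating the graph along with the walks is a technique used in \cite{BCS}. Bounding high moments by conditional first moments is a standard device for upper tails, see \cite{JOR}. Decoupling by a random subset appears in \cite{BT}. Iterating linear matrix inequalities after decoupling goes back to Haagerup and Pisier \cite{HP}, see also \cite{TW,BLNH}. That scheme loses a factor for each unit of degree, which we could not afford. The point here is to decouple only the middle factor, so that the loss occurs once per doubling.

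\medskip
We use only the following three properties of $Q$, which are shared by $Q^\intercal$.
\begin{enumerate}[(Q1)]
\item Every row and every column has at most $d$ non-zero entries.
\item At most $d\,n^{1-\delta}$ entries are larger than $\rho$.
\item $\HS Q\le\rho$ and $d^{-1/2}\le\rho\le1$.
\end{enumerate}
For rows, (Q1) is clear from the definition of $d$. The rows with a non-zero entry in a given column are all supported in one set of at most $d$ columns. These columns have total mass at most $d$, so there are at most $d$ such rows. Then (Q2) follows from the definition of $\rho$, and $\HS Q^2\ge1/d$ from the Cauchy--Schwarz inequality.

In Sections \ref{sec:local}--\ref{sec:end}, we fix $\ell$ with $d^\ell\le n^\alpha$, where $\alpha$ is small in terms of $\delta$, and $n$ is large in terms of $\alpha$ and $\delta$. The constants $C$ and $O(\cdot)$ depend only on $\delta$. Note that
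$$
\ell\le\log n,\qquad d\le n^\alpha,\qquad \rho^{2\ell}\ge n^{-\alpha}.
$$

\section{Computations on the random digraph}\label{sec:local}

In this section we estimate the entries, rows and columns of $P^k$ for $k\le\ell$. Set $N(y)=\{x:Q_{yx}>0\}$, and let $G$ be the digraph on $[n]$ in which the out-neighbors of $x$ are the elements of $N(\sigma(x))$. An edge $x\to x'$ has weight $P_{xx'}$, and is \emph{heavy} if this weight exceeds $\rho$. Walks and cycles are directed, and a loop is a cycle. A cycle is \emph{short} if its length is at most $\ell$. We denote by $\cC$ the set of vertices on short cycles, and set
$$
h=\lceil2/\delta\rceil,\qquad K=d^{\,h+3}(\log n)^3 .
$$

\begin{lemma}\label{le:cycles}
With probability at least $1-n^{-\delta+O(\alpha)}$, the following hold.
\begin{enumerate}[(i)]
\item $|\cC|\le n^{1-\alpha}$.
\item From any vertex, at most $\ell$ vertices of $\cC$ can be reached in at most $\ell$ steps.
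\item $(P^k)_{vw}\le d^{\,h+2}\rho^k$ for all $v,w\in[n]$ and $0\le k\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle of length $k\le\ell$ is given by $k$ non-zero entries $Q_{y_tx_{t+1}}$, where $x_1,\dots,x_k$ are distinct, $x_{k+1}=x_1$ and $\sigma(x_t)=y_t$. There are at most $(dn)^k$ choices of entries, and at most $d^kn^{k-\delta}$ if the last one exceeds $\rho$. Each choice is realized with probability at most $2n^{-k}$. So $\dE|\cC|\le2\ell d^\ell$, and some short cycle has a heavy edge with probability at most $2\ell d^\ell n^{-\delta}$. By Markov's inequality, we may assume that (i) holds and that no short cycle has a heavy edge.

Run a breadth-first search from a vertex $v$, examining the vertices at distance less than $2\ell$. To examine $x$ is to reveal $\sigma(x)$ and discover the vertices of $N(\sigma(x))$. At most $D=d^{2\ell+1}\le n^{3\alpha}$ vertices are discovered. Say that $x$ is a \emph{collision} if some set $N(y)$ meets both $N(\sigma(x))$ and the set of vertices discovered earlier. Given the past of the search, $x$ is a collision with probability at most $2d^3D/n$, and has a heavy out-edge with probability at most $2dn^{-\delta}$. So the probability of meeting two collisions, or $h$ vertices with a heavy out-edge, is at most
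$$
(2d^3D^2/n)^2+(2dDn^{-\delta})^h\le n^{-2+O(\alpha)}.
$$
By a union bound, we may assume that this happens for no $v$.

Fix $v$. If an examined vertex is not a collision, all its out-edges belong to the search tree. So if there is no collision, there is no cycle of examined vertices, and at most one walk of length $k\le\ell$ from $v$ to a given $w$.

Suppose now that there is one collision $x_*$. A cycle of examined vertices consists of an edge from $x_*$ to an ancestor of $x_*$ (possibly $x_*$ itself), followed by the tree path back to $x_*$. If $N(\sigma(x_*))$ contained two such ancestors, the parent of the deeper one would be a second collision. So there is at most one cycle of examined vertices. This proves (ii), since a short cycle within distance $\ell$ of $v$ is entirely examined. Next, a walk of length $k\le\ell$ from $v$ to $w$ that takes no step from $x_*$ is the tree path. Any other such walk follows the tree to $x_*$, turns around the cycle some number of times, takes a last edge out of $x_*$, and follows the tree to $w$. It is determined by this last edge. So there are at most $d+1$ such walks in total.

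After a heavy edge $x\to x'$, a walk of length $k\le\ell$ cannot return to $x$, as this would put the edge on a short cycle. The walk therefore has at most $h$ heavy edges, and the product of its weights is at most $\rho^{k-h}\le d^{h/2}\rho^k$. This proves (iii).
\end{proof}

Let $\Lambda$ be the diagonal matrix of the indicator function of $\cC$.

\begin{lemma}\label{le:rows}
There is a set $\Omega\subset\mathbb S_n$ with $\dP(\Omega^c)\le n^{-\delta+O(\alpha)}$ on which $|\cC|\le n^{1-\alpha}$ and, for all $0\le k\le\ell$,
\begin{enumerate}[(i)]
\item $\HS{P^k}\le4\rho^k$, and every row and column of $P^k$ has norm at most $K\rho^k$;
\item $\|P^k\Lambda\|$ and $\|\Lambda P^k\|$ are at most $\sqrt\ell\,K\rho^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the event of Lemma \ref{le:cycles}. Fix $k\le\ell$ and $A\subset[n]$, and set
$$
Y=\sum_{v\in A}\|e_v^\intercal P^k\|^2,\qquad p=\lceil3\log n\rceil,\qquad\nu=2\ell p,
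$$
where $(e_v)$ is the canonical basis. For a set $H$ of pairs $(x,y)$, write $H\subset\sigma$ if $\sigma(x)=y$ for all of them, and let $\dom H$ be the set of their first coordinates. Call $H$ \emph{admissible} if $H\subset\sigma$ for some $\sigma\in\Omega_0$. Subsets of admissible sets are admissible. We can write $Y=\sum_Hc_H1_{\{H\subset\sigma\}}$ with $c_H\ge0$ and $|H|\le2\ell$. Therefore
\begin{equation}\label{eq:mom}
\dE\big[Y^p1_{\Omega_0}\big]\le\sum_{H_1\cup\dots\cup H_p\text{ admissible}}c_{H_1}\cdots c_{H_p}\,\dP(H_1\cup\dots\cup H_p\subset\sigma)\le B^p,
\end{equation}
where $B$ is the maximum of $\dE[Y\mid H\subset\sigma]$ over admissible $H$ with $|H|\le\nu$. The last inequality follows by summing over $H_p$, then over $H_{p-1}$, and so on.

Fix such an $H$ and condition on $H\subset\sigma$. Let $P_H$ be the deterministic matrix that agrees with $P$ on the rows in $\dom H$ and vanishes elsewhere. It has at most $d\nu$ non-zero columns. By admissibility, the entries of $P_H^j$ are at most $d^{h+2}\rho^j$ for $j\le\ell$.

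The quantity $\|e_v^\intercal P^k\|^2$ is the probability that two independent $P$-walks from $v$ are at the same vertex at time $k$. Run these walks together, revealing each value of $\sigma$ when it is first needed. Let $V$ consist of $v$, $\dom H$ and the out-neighbors of $\dom H$. Call the run \emph{clean} if the newly revealed sets $N(\sigma(x))$ are disjoint from each other and from $V$. There are at most $2\ell$ of these sets and $|V|=n^{O(\alpha)}$. So the run fails to be clean with probability at most $n^{-1+O(\alpha)}\le\rho^{2k}$.

In a clean run, a walk stays in $V$ up to the first time $j$ at which it is outside $\dom H$; we set $j=k$ if this does not happen before time $k$. After time $j$ it stays outside $V$, where each vertex can be entered from only one vertex. In particular, from time $j$ on it does not repeat a vertex. If the two walks meet at time $k$, tracing them backwards shows that they have the same $j$ and coincide from time $j$ on. Each of these $k-j$ common steps reveals a new value of $\sigma$. Such a step keeps the walks together with conditional probability at most
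$$
\frac1{n-\nu-\ell}\sum_{y,x}Q_{yx}^2\le\frac{n\rho^2}{n-\nu-\ell}.
$$
It follows that
$$
\dE\big[\|e_v^\intercal P^k\|^2\mid H\subset\sigma\big]\le\rho^{2k}+2\sum_{j=0}^k\rho^{2(k-j)}\|e_v^\intercal P_H^j\|^2 .
$$
The terms with $j\ge1$ vanish unless $v\in\dom H$. Summing over $v\in A$ gives
$$
B\le\big(3|A|+2\ell\nu^2d^{2h+5}\big)\rho^{2k}.
$$
By \eqref{eq:mom}, we have $\dP(\Omega_0\cap\{Y>eB\})\le e^{-p}\le n^{-3}$. Apply this for all $k\le\ell$, with $A=[n]$ and with every singleton $A$. Since $K^2\le n$, we get the bounds in (i) on the Hilbert--Schmidt norm and on the rows, outside an event of probability at most $\dP(\Omega_0^c)+1/n$.

Now $P^\intercal=M(M^\intercal Q^\intercal)M^\intercal$ is a relabeling of $M^\intercal Q^\intercal$, which is our model with $Q^\intercal$ in place of $Q$. So all of the above applies to $P^\intercal$ too, with the same set $\cC$. Let $\Omega$ be the event that the conclusions hold for both $P$ and $P^\intercal$. Then (i) holds on $\Omega$. By Lemma \ref{le:cycles}(ii), each row of $P^k\Lambda$ has at most $\ell$ non-zero entries. Hence, for any vector $u$,
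$$
\|P^k\Lambda u\|^2\le\ell\sum_{v,x}(P^k)_{vx}^2u_x^2\le\ell K^2\rho^{2k}\|u\|^2 .
$$
The same argument for $P^\intercal$ bounds $\|\Lambda P^k\|$.
\end{proof}

\section{Resampling}\label{sec:res}

In this section we define $W$ and prove the two facts announced in the introduction. Let $m=\lfloor n/(2\ell)\rfloor$. Independently of $\sigma$, let $S$ be a uniform subset of $[n]$ of size $m$, and let $\pi$ be a uniform permutation of $S$, extended by the identity outside $S$. Then $\tilde\sigma=\sigma\circ\pi$ is uniform in $\mathbb S_n$ and independent of $(S,\pi)$.

Let $\tP$ be the matrix built from $\tilde\sigma$ as $P$ is from $\sigma$, so that row $x$ of $\tP$ is row $\pi(x)$ of $P$. Let $\bP$ be obtained from $P$ by replacing each row indexed by $S$ with the average of these rows. Both matrices are bistochastic. For $2\le k\le\ell$, we set
$$
i=\lfloor k/2\rfloor,\qquad j=\lceil k/2\rceil,\qquad W=\tP^{\,i}(P-\bP)\tP^{\,j-1}.
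$$

\subsection{Conditional mean of $W$}

\begin{lemma}\label{le:mean}
If $\sigma\in\Omega$, then $\|P^k-J\|\le8\ell\,\dE\big[\|W\|\mid\sigma\big]+C\ell^3K^2\rho^k$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Omega$; all probabilities below are conditional on $\sigma$. Let $U$ be the mean of either $\tP^iP\tP^{j-1}$ or $\tP^i\bP\tP^{j-1}$. Call a factor \emph{marked} if it is $\tP$ or $\bP$. There are $q=k-1$ marked factors in the first case and $q=k$ in the second. Let $\phi_q$ be the probability that $q$ given distinct vertices all lie outside $S$. We claim that
\begin{equation}\label{eq:claim}
\|U(I-J)-\phi_q(P^k-J)\|\le C\ell^2K^2\rho^k .
\end{equation}
The lemma follows by subtracting the two cases, since $\phi_{k-1}\ge1-\ell m/n\ge1/2$ and
$$
\phi_{k-1}-\phi_k=\phi_{k-1}\frac m{n-k+1}\ge\frac1{8\ell}.
$$

The matrix $U$ gives the law of the endpoint of the following walk, which has one step per factor. At each step, the walk \emph{moves} according to $P$. But if the step is marked and the current vertex $x$ is in $S$, the walk first \emph{jumps}: to $\pi(x)$ for a factor $\tP$, and to a uniform point of $S$ for the factor $\bP$. Write $U=U_0+U_1$, where $U_0$ collects the trajectories with no jump.

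\smallskip
\emph{No jump.} A walk of length $k$ in $G$ contributes to $U_0$ the product of its weights, times the probability that its marked steps all start outside $S$. If it avoids $\cC$ before time $k$, its steps start from distinct vertices, and this probability is $\phi_q$. Hence, entrywise,
$$
|U_0-\phi_qP^k|\le\sum_{t=0}^{k-1}P^t\Lambda\cdot\Lambda P^{k-t}.
$$
By Lemma \ref{le:rows}(ii), we get $\|U_0-\phi_qP^k\|\le\ell^2K^2\rho^k$.

\smallskip
\emph{At least one jump.} Condition on the trajectory up to the moment when it is about to jump for the first time. We show that its endpoint is then nearly uniform.

At any moment, call a vertex \emph{old} if the walk occupied it earlier. There are at most $2\ell$ old vertices, and given the past, the other vertices play symmetric roles for $(S,\pi)$. This has two consequences. First, when the walk moves to a vertex that is not old, this vertex is in $S$ with conditional probability $m/n+O(\ell/n)$. Second, a jump from a vertex not used for an earlier jump has a landing point within total variation distance $O(\ell/m)$ of uniform on $[n]$. Indeed, given $S$ and the past, this point is uniform among at least $m-\ell$ vertices. So it is old with probability $O(\ell/m)$, and otherwise it is uniform among the remaining vertices by symmetry.

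Define an \emph{ideal} continuation of the trajectory as follows. The first jump lands uniformly in $[n]$. Each later marked step begins, independently with probability $m/n$, with a jump to a uniform point of $[n]$. The moves follow $P$. By the previous paragraph, the true and ideal continuations can be coupled so that, outside an event of probability $O(\ell^2/m)$, they agree until the ideal one moves to an old vertex.

Given the jump times, each position of the ideal walk is uniform and independent of everything before the latest jump, because $P$ is bistochastic. If the walk moves to an old vertex, then either that vertex was occupied before the latest jump, or the walk closes a short cycle of $G$ and the vertex is in $\cC$. This has probability at most $(2\ell+|\cC|)/n$ at each step. So the true endpoint is within total variation distance
$$
\kappa=O\big(\ell^2/m+\ell|\cC|/n\big)=O(\ell n^{-\alpha})=O(\ell\rho^{2k})
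$$
of uniform.

Consequently $U_1=U_1J+E$, where the absolute row sums of $E$ are at most $2\kappa$. Its absolute column sums are at most $2$, since $0\le U_1\le U$ entrywise and $U$ is bistochastic. The Schur test gives $\|U_1(I-J)\|=\|E\|\le2\sqrt\kappa=O(\sqrt\ell\rho^k)$. Together with the bound on $U_0$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Operator norm of $W$}

We use the Bernstein inequality for combinatorial sums of Mackey, Jordan, Chen, Farrell and Tropp.

\begin{proposition}[{\cite[Corollary 10.3]{MJCFT}}]\label{prop:bern}
Let $(A_{xy})_{x,y\in[m]}$ be deterministic Hermitian matrices of size $n'$, with $\sum_{x,y}A_{xy}=0$ and $\|A_{xy}\|\le R$. Set $b^2=\frac1m\|\sum_{x,y}A_{xy}^2\|$. If $\tau$ is uniform in $\mathbb S_m$, then for all $t>0$,
$$
\dP\Big(\lambda_{\max}\Big(\sum_xA_{x\tau(x)}\Big)\ge t\Big)\le n'\exp\Big(-\frac{t^2}{12b^2+4\sqrt2Rt}\Big).
$$
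\end{proposition}

\begin{lemma}\label{le:conc}
Given $S$ and $\tilde\sigma\in\Omega$, with conditional probability at least $1-1/n$,
$$
\|W\|\le C\log n\,\Big(\sqrt\ell\,\rho^j\|\tP^i-J\|+\sqrt\ell\,\rho^i\|\tP^j-J\|+K^2\rho^k\Big).
$$
\end{lemma}

\begin{proof}
Given $S$ and $\tilde\sigma$, the permutation $\tau=\pi^{-1}$ of $S$ is uniform, and row $x$ of $P$ is row $\tau(x)$ of $\tP$. For $x\in S$, set $f_x=e_x-\frac1m\sum_{z\in S}e_z$. Then $P-\bP=\sum_{x\in S}f_xf_{\tau(x)}^\intercal\tP$, so that
$$
W=\sum_{x\in S}u_xw_{\tau(x)}^\intercal,\qquad\text{with}\qquad u_x=\tP^if_x,\quad w_y=(\tP^j)^\intercal f_y .
$$
We have $\sum_xf_x=0$ and $Jf_x=0$, and $\sum_xf_xf_x^\intercal$ is an orthogonal projection. With Lemma \ref{le:rows}(i), this gives
$$
\Big\|\sum_xu_xu_x^\intercal\Big\|\le\|\tP^i-J\|^2,\qquad\sum_x\|u_x\|^2\le16n\rho^{2i},\qquad\|u_x\|\le2K\rho^i .
$$
The same bounds hold for the $w_y$, with $j$ in place of $i$. We apply Proposition \ref{prop:bern}, with $n'=2n$, to
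$$
A_{xy}=\begin{pmatrix}0&u_xw_y^\intercal\\ w_yu_x^\intercal&0\end{pmatrix},
\qquad\text{for which}\qquad
A_{xy}^2=\begin{pmatrix}\|w_y\|^2u_xu_x^\intercal&0\\0&\|u_x\|^2w_yw_y^\intercal\end{pmatrix}.
$$
These matrices sum to zero, and $\lambda_{\max}(\sum_xA_{x\tau(x)})=\|W\|$. We may take $R=4K^2\rho^k$. Since $n/m\le4\ell$, we have
$$
b\le8\sqrt\ell\,\max\big(\rho^j\|\tP^i-J\|,\ \rho^i\|\tP^j-J\|\big).
$$
The choice $t=C(b+R)\log n$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:norm}}\label{sec:end}

We now carry out the doubling. Set $L=(\log n)^4$ and $\theta=\dP(\Omega^c)+1/n$. For an integer $s\ge0$, let
$$
\beta_s=\max_{1\le k\le2^s\wedge\ell}\dP\big(\|P^k-J\|>K^2L^s\rho^k\big).
$$
Since $\|P-J\|\le1\le K^2\rho$, the term $k=1$ always vanishes. In particular, $\beta_0=0$.

Let $2\le k\le2^{s+1}\wedge\ell$, so that $1\le i,j\le2^s\wedge\ell$. The matrix $\tP$ has the law of $P$. By Lemma \ref{le:conc}, for a suitable $C$, the event
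$$
F=\big\{\|W\|>C\sqrt\ell\,(\log n)K^2L^s\rho^k\big\}
$$
has probability at most $2\beta_s+\theta$. By Markov's inequality, $\dP(F\mid\sigma)\le\rho^k$ outside a set of $\sigma$ of probability at most
$$
\rho^{-k}(2\beta_s+\theta)\le d^{2^s}(2\beta_s+\theta).
$$
Take $\sigma\in\Omega$ outside this set. Since $\|W\|\le2$ always, Lemma \ref{le:mean} gives
$$
\|P^k-J\|\le8\ell\Big(C\sqrt\ell\,(\log n)K^2L^s+2\Big)\rho^k+C\ell^3K^2\rho^k\le K^2L^{s+1}\rho^k,
$$
where we used $\ell\le\log n$. Therefore $\beta_{s+1}\le\theta+d^{2^s}(2\beta_s+\theta)$. This implies $\beta_{s+1}+\theta\le3d^{2^s}(\beta_s+\theta)$, and by induction
$$
\beta_s+\theta\le3^sd^{2^s}\theta .
$$
Take $s=\lceil\log_2\ell\rceil$. Then $\beta_s\le4\ell^2d^{2\ell}\theta\le n^{-\delta+O(\alpha)}$ and $K^2L^s\le d^Ce^{C(\log\log n)^2}$. Theorem \ref{th:norm} is proved. \qed

\begin{remark}
Theorem \ref{th:norm} also contains the norm estimate of \cite{BQZ}, which states that for all $\ell\ge1$,
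$$
\dP\big(\|P^\ell-J\|\ge e^{c_1\sqrt{\log n}}\rho^\ell\big)\le d^{\ell+50\sqrt{\log n}}n^{-c_0}.
$$
This is void unless $d\le e^{\sqrt{\log n}}$ and $d^\ell\le n$. In that case, for large $n$, write $P^\ell-J$ as a product of $O(1/\alpha)$ factors $P^k-J$ with $d^k\le n^\alpha$, and apply Theorem \ref{th:norm} to each of them.
\end{remark}

\section{Proof of Theorem \ref{th:main} and of the corollaries}

\subsection{Proof of Theorem \ref{th:main}}

Let $C$ be as in Theorem \ref{th:norm}, and take $\alpha=(\delta-c_0)/C$. Suppose first that $n\ge n_0$ and $d\le n^\alpha$. Set
$$
\ell=\Big\lfloor\frac{\alpha\log n}{\log d}\Big\rfloor\ge\frac{\alpha\log n}{2\log d}.
$$
The eigenvalues of $P^\ell-J$ are $0,\lambda_2^\ell,\dots,\lambda_n^\ell$. So with probability at least $1-n^{-c_0}$,
$$
|\lambda_2|\le\|P^\ell-J\|^{1/\ell}\le\rho\exp\Big(\frac C\ell\big(\log d+(\log\log n)^2\big)\Big)<e^\eta\rho,
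$$
provided $c_1>2C/\alpha$. In the remaining cases, $\log d/\log n$ is bounded below by a positive constant. For $c_1$ large, we then have $e^\eta\rho>\sqrt d\,\rho\ge1$, and there is nothing to prove. \qed

\subsection{Proof of Corollary \ref{cor:BQZ}}

We have $\log d+(\log\log n)^2\le(T+O(1))\sqrt{\log n}$. So $\eta\le c\log d/\sqrt{\log n}\le cT$, for some $c$ depending on $\delta,c_0,T$. It remains to use $e^\eta\le1+e^{cT}\eta$. \qed

\subsection{Proof of Corollary \ref{cor:reg}}

As observed in \cite{BQZ}, $P$ has the law of $MQ$, where $Q$ is a copy of $P$ independent of $M$. Condition on $Q$ and apply Theorem \ref{th:main} with $\delta=1$. Here $\rho=1/\sqrt r$ and $2\le d\le r^2$. \qed

\subsection{A condition on $d$ is necessary in \eqref{eq:BQZ}}\label{subsec:ex}

Let $n=r^2$ with $r\ge2$. Let $Q$ be block diagonal, with one block of size $r$ with all entries $1/r$, and one block of size $n-r$ with all entries $1/(n-r)$. Then $d=n-r$ and, for every $\delta$, $\rho=\HS Q=\sqrt2/r$.

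The matrix $P$ has rank two, so $\lambda_2=\tr P-1$. With $X=|\sigma([r])\cap[r]|$, this reads
$$
\lambda_2=\frac Xr+\frac{n-2r+X}{n-r}-1=\frac{X-1}{r-1}.
$$
For $t=\lceil(\log n)^{2/3}\rceil$, as $n\to\infty$,
$$
\dP(X=t)=\binom rt\binom{n-r}{r-t}\Big/\binom nr=\frac{e^{-1}+o(1)}{t!}=n^{-o(1)}.
$$
On this event, $|\lambda_2|\ge(t-1)\rho/\sqrt2$, whereas $\veps\le c_1\sqrt{\log n}=o(t)$. Hence \eqref{eq:BQZ} fails for large $n$, whatever the constants $c_0,c_1>0$.

\end{document}
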